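\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\UC}{UC}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newcommand\bbb{\mathcal{B}}
\newcommand\fff{\mathcal{F}}
\newcommand\aaa{\mathcal{A}}
\newcommand\ops{\mathcal{L}}
\newcommand\eee{\varepsilon}

\begin{document}

\title[Atoms, biduality, and distances by elementary means]{Atoms, biduality, and distances for the Bourgain--Brezis--Mironescu space by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of D'Onofrio, Greco, Perfekt, Sbordone, and Schiattarella on spaces with a supremum-type norm and on the Bourgain--Brezis--Mironescu space $\bbb$. The atomic predual of $\bbb$ is obtained from one Calder\'on--Zygmund decomposition of a characteristic function and the Radon--Nikodym theorem. Biduality and the distance formula, with a minimizer, both follow from one elementary inequality. No higher integrability of $\bbb$, weak compactness, or $M$-ideal theory is needed.
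\end{abstract}

\maketitle

\section{Introduction}
Consider a space $E$ with a norm of the form $\|x\|_E=\sup_{L\in\ops}\|Lx\|_Y$, for a family $\ops$ of operators between Banach spaces $X$ and $Y$. D'Onofrio, Greco, Perfekt, Sbordone, and Schiattarella \cite{DGPSS} proved that if $X$ is reflexive and contains $E$ continuously, then $E$ is the dual of a space of atomic sums. Their principal application was to the space $\bbb$ of Bourgain, Brezis, and Mironescu \cite{BBM}, for which they also obtained a biduality theorem and a distance formula. The aim of this note is to prove these results more simply.

The treatment of $\bbb$ in \cite{DGPSS} starts from the embedding $\bbb\subset L^{d/(d-1),\infty}$ of \cite{BBM}, which supplies a reflexive $X$. The predual then comes from the Krein--Smulian theorem. The remaining assertions come from Perfekt's theorems \cite{Per13,Per17} and the theory of $M$-ideals, once the families of cubes have been given a suitable topology. In \cite{DMSS}, reflexivity is replaced by a compactness hypothesis on the unit ball, in the manner of Dixmier and Kaijser. Recently Jia and Yan \cite{JY} recovered the predual of $\bbb$ by combining a duality theorem for $L^s$-atoms with self-improvement theorems for $\bbb$ and for the atomic space.

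We shall instead work in $L^1$. A functional on the atomic space defines a finitely additive set function, and all that has to be checked is that this set function is small on small sets. Beyond basic integration theory and Banach space facts, the proofs use only the Hahn--Banach, Radon--Nikodym, and Lebesgue density theorems.

Let $d\geq1$ and $\Omega=(0,1)^d$. Scalars may be real or complex, cubes are open and parallel to the axes, and $f_Q$ is the mean of $f$ over $Q$. For $0<\eee\leq1$, an \emph{admissible family of scale $\eee$} is a family $\fff$ of at most $\eee^{1-d}$ disjoint cubes of side $\eee$ in $\Omega$. For $f\in L^1(\Omega)$ put
\[
[f]_\eee=\sup_{\fff}\,\eee^{d-1}\sum_{Q\in\fff}\frac1{|Q|}\int_Q|f-f_Q|\,dx,
\qquad \|f\|_\bbb=\sup_{0<\eee\leq1}[f]_\eee,
\]
where $\fff$ runs over the admissible families of scale $\eee$. The functions with $\|f\|_\bbb<\infty$, taken modulo constants, form the space $\bbb$. Those for which $[f]_\eee\to0$ as $\eee\to0$ form the subspace $\bbb_0$. Since $[f]_\eee$ is at most the supremum of the oscillations of $f$ on cubes of side $\eee$, the space $\UC$ of uniformly continuous functions lies in $\bbb_0$.

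A function $g$ is an \emph{atom} if, for some admissible family $\fff$ of some scale $\eee$,
\begin{itemize}
\item $g$ vanishes outside $\bigcup\fff$,
\item $|g|\leq\eee^{d-1}/|Q|=\eee^{-1}$ on each $Q\in\fff$,
\item $\int_Qg\,dx=0$ for each $Q\in\fff$.
\end{itemize}
The following two statements are Theorems~1 and~2 of \cite{DGPSS}.

\begin{theorem}\label{thm:Bpredual}
The space $\bbb$ is isometrically the dual of a Banach space $\bbb_\ast$ whose elements are the sums $\varphi=\sum_n\lambda_ng_n$, with $(\lambda_n)\in\ell^1$ and atoms $g_n$. The pairing is
\[
f(\varphi)=\sum_n\lambda_n\int_\Omega fg_n\,dx,\qquad f\in\bbb,
\]
and, with infima over all such representations of $\varphi$,
\[
\frac12\inf\sum_n|\lambda_n|\leq\|\varphi\|_{\bbb_\ast}\leq\inf\sum_n|\lambda_n|.
\]
\end{theorem}

\begin{theorem}\label{thm:Bbidual}
Under the same pairing, $\bbb_0^\ast=\bbb_\ast$ and $\bbb_0^{\ast\ast}=\bbb$ isometrically. Moreover, every $f\in\bbb$ satisfies
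\[
\dist(f,\bbb_0)=\dist(f,\UC)=\min_{g\in\bbb_0}\|f-g\|_\bbb=\varlimsup_{\eee\to0}\,[f]_\eee.
\]
\end{theorem}

Sections~\ref{sec:atoms} and~\ref{sec:bidual} concern a general space $E$, and include the abstract results of \cite{DGPSS}. Section~\ref{sec:BBM} concerns $\bbb$. For Theorem~\ref{thm:Bpredual}, only Lemmas~\ref{lem:test} and~\ref{lem:small} are required.

\section{Atomic preduals}\label{sec:atoms}
Let $X$ and $Y$ be Banach spaces and $\ops$ a family of bounded operators $X\to Y$. For $x\in X$ set $\|x\|_E=\sup_{L\in\ops}\|Lx\|_Y\in[0,\infty]$, and let $E$ be the subspace where this is finite. Our standing assumption is that $\|x\|_X\leq c\|x\|_E$ for some constant $c>0$. Writing
\[
\aaa=\{L^\ast y^\ast: L\in\ops,\ \|y^\ast\|_{Y^\ast}\leq1\}\subset X^\ast,
\]
we have
\begin{equation}\label{eq:norming}
\|x\|_E=\sup_{a\in\aaa}|a(x)|=\sup_{a\in\aaa}\re a(x),\qquad x\in X.
\end{equation}

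Define $E_\ast$ as the space of functionals on $E$ of the form $\varphi=\sum_n\lambda_na_n$, with $(\lambda_n)\in\ell^1$ and $a_n\in\aaa$, and put
\[
x(\varphi)=\sum_n\lambda_na_n(x),\qquad \|\varphi\|_{E_\ast}=\inf\sum_n|\lambda_n|.
\]
Collecting the terms that involve the same operator identifies $E_\ast$ isometrically with the quotient $\ell^1(\ops,Y^\ast)/P$ used in \cite{DGPSS}. Here $P$ is the kernel of the contraction $(y_L^\ast)\mapsto\sum_LL^\ast y_L^\ast$ into $E^\ast$. Thus $E_\ast$ is a Banach space, and the span of $\aaa$ is dense in it.

\begin{lemma}\label{lem:test}
Each $x\in E$ acts on $E_\ast$ with norm $\|x\|_E$. If $\Lambda\in(E_\ast)^\ast$ and $x\in X$ satisfy $\Lambda(a)=a(x)$ for all $a\in\aaa$, then $x\in E$ and $x$ represents $\Lambda$.
\end{lemma}
\begin{proof}
We have $|x(\varphi)|\leq\|x\|_E\|\varphi\|_{E_\ast}$, and $\aaa$ lies in the unit ball of $E_\ast$. So \eqref{eq:norming} gives the first assertion. In the second, it gives $\|x\|_E\leq\|\Lambda\|$, and then $x$ and $\Lambda$ are bounded functionals which agree on a dense subspace.
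\end{proof}

We write $X^\ast\subset E_\ast$ if the restriction to $E$ of every $x^\ast\in X^\ast$ belongs to $E_\ast$. The next result is the general atomic decomposition theorem of \cite[Theorems~3 and~4]{DGPSS}. There the inclusion is deduced from the duality; proving the inclusion first makes the duality immediate. The successive approximation below is the one from the open mapping theorem; compare Bonsall \cite{Bon}.

\begin{theorem}\label{thm:reflexive}
If $X$ is reflexive, then $X^\ast\subset E_\ast$ with $\|x^\ast\|_{E_\ast}\leq2c\|x^\ast\|_{X^\ast}$, and $(E_\ast)^\ast=E$ isometrically.
\end{theorem}
\begin{proof}
Let $K$ be the convex hull of $c\aaa$, and let $\|x^\ast\|_{X^\ast}\leq1$. Then $x^\ast$ is in the closure of $K$ in $X^\ast$. Otherwise the Hahn--Banach theorem would give $x\in X^{\ast\ast}=X$ with
\[
\|x\|_X\geq\re x^\ast(x)>\sup_{k\in K}\re k(x)=c\|x\|_E.
\]
Choose $k_0\in K$ with $\|x^\ast-k_0\|_{X^\ast}\leq1/2$, repeat with $2(x^\ast-k_0)$ in place of $x^\ast$, and so on. We obtain $x^\ast=\sum_{j\geq0}2^{-j}k_j$ with $k_j\in K$. Hence $x^\ast\in E_\ast$ and $\|x^\ast\|_{E_\ast}\leq2c$.

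Any $\Lambda\in(E_\ast)^\ast$ therefore induces a bounded functional on $X^\ast$. This is given by some $x\in X$, and Lemma~\ref{lem:test} applies.
\end{proof}

\section{Two stars and distances}\label{sec:bidual}
We keep the notation of Section~\ref{sec:atoms}, without assuming that $X$ is reflexive. Fix subfamilies $\ops_1\subset\ops_2\subset\cdots$ of $\ops$, each bounded in operator norm, and set
\[
\alpha(x)=\lim_{m\to\infty}\,\sup_{L\in\ops\setminus\ops_m}\|Lx\|_Y,
\qquad E_0=\{x\in E:\alpha(x)=0\},
\]
where $\sup\emptyset=0$. Then $\alpha$ is a seminorm on $E$ dominated by the norm, so $E_0$ is closed. For a linear subspace $D\subset E_0$ we consider the approximation property of \cite{Per13,DGPSS}.

\medskip
\noindent(AP) Each $x\in E$ is the limit in $X$ of elements $x_n\in D$ with $\|x_n\|_E\leq\|x\|_E$.
\medskip

Our only tool is a version of the ``basic inequality'' of Axler, Berg, Jewell, and Shields \cite{ABJS}; see also property $(m_\infty)$ in \cite{KW}.

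\begin{lemma}\label{lem:basic}
If $u\in E$, $\|v_n\|_E\leq b$, and $v_n\to0$ in $X$, then
\[
\varlimsup_{n\to\infty}\|u+v_n\|_E\leq\max\{\|u\|_E,\ \alpha(u)+b\}.
\]
\end{lemma}
\begin{proof}
For every $m$,
\[
\|u+v_n\|_E\leq\max\Big\{\|u\|_E+\|v_n\|_X\sup_{L\in\ops_m}\|L\|,\ \sup_{L\in\ops\setminus\ops_m}\|Lu\|_Y+b\Big\}.
\]
Let $n\to\infty$, and then $m\to\infty$.
\end{proof}

In the proof below, the idea of finding a best approximation as an infinite convex combination is also from \cite{ABJS}. Estimates of the type \eqref{eq:split} were used by Perfekt \cite{Per15} to characterize weakly compact operators.

\begin{theorem}\label{thm:bidual}
Assume that $X^\ast\subset E_\ast$, that $(E_\ast)^\ast=E$, and that {\rm(AP)} holds. Then restriction to $E_0$ is an isometry of $E_\ast$ onto $E_0^\ast$, so that $E_0^{\ast\ast}=E$. Furthermore,
\begin{equation}\label{eq:dist}
\dist(x,D)=\min_{z\in E_0}\|x-z\|_E=\alpha(x),\qquad x\in E.
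\end{equation}
\end{theorem}
\begin{proof}
\emph{Biduality.} Let $\varphi\in E_\ast$. For $x$ and $x_n$ as in (AP), dominated convergence in the series defining $\varphi$ gives $x_n(\varphi)\to x(\varphi)$. So $|x(\varphi)|$ has the same supremum over the unit ball of $E_0$ as over that of $E=(E_\ast)^\ast$, namely $\|\varphi\|_{E_\ast}$. Restriction is thus an isometry. Its range is closed, so it suffices to approximate a given $\ell\in E_0^\ast$ by elements of $X^\ast$.

We claim that for each $\eta>0$ there is $N>0$ such that
\begin{equation}\label{eq:split}
|\ell(v)|\leq\eta\|v\|_E+N\|v\|_X,\qquad v\in E_0.
\end{equation}
If not, there are unit vectors $v_n\in E_0$ with $\re\ell(v_n)>\eta+n\|v_n\|_X$, and in particular $v_n\to0$ in $X$. For every $u$ in the unit ball of $E_0$, Lemma~\ref{lem:basic} gives
\[
\re\ell(u)+\eta\leq\|\ell\|\varlimsup_{n\to\infty}\|u+v_n\|_E\leq\|\ell\|.
\]
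Taking the supremum over $u$ yields a contradiction.

Give $E_0\times X$ the norm $\eta\|v\|_E+N\|w\|_X$. By \eqref{eq:split} and the Hahn--Banach theorem, the functional $(v,v)\mapsto\ell(v)$ extends to a functional $(v,w)\mapsto\ell'(v)+x^\ast(w)$ of norm at most $1$. Then $x^\ast\in X^\ast$ and $\|\ell-x^\ast\|_{E_0^\ast}=\|\ell'\|_{E_0^\ast}\leq\eta$, as required.

\emph{Distance.} For $z\in E_0$ we have $\alpha(x)=\alpha(x-z)\leq\|x-z\|_E$. In the other direction, take any $\beta>0$ with $\beta\geq\alpha(x)$, and let $(x_n)$ be given by (AP). Fix $0<q<1$ with $2(1-q)\|x\|_E<\beta$, and put $c_k=(1-q)q^{k-1}$. We choose indices $n_1,n_2,\ldots$ so that
\[
u_k=\sum_{j=1}^kc_j(x-x_{n_j})\quad\text{satisfies}\quad\|u_k\|_E<\beta.
\]
This holds for $u_0=0$. Suppose it holds for $u_{k-1}$. The vectors $v_n=c_k(x-x_n)$ tend to $0$ in $X$, and $\|v_n\|_E\leq2c_k\|x\|_E$. Since $u_{k-1}$ equals $(1-q^{k-1})x$ modulo $E_0$,
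\[
\alpha(u_{k-1})+2c_k\|x\|_E<(1-q^{k-1})\beta+q^{k-1}\beta=\beta.
\]
By Lemma~\ref{lem:basic}, every sufficiently large $n_k$ will do.

Being a dual space, $E$ is complete, so $z=\sum_kc_kx_{n_k}$ converges in $E$ and lies in $\overline D\subset E_0$. As $\sum_kc_k=1$, we get $\|x-z\|_E=\lim_k\|u_k\|_E\leq\beta$. If $\alpha(x)>0$, the choice $\beta=\alpha(x)$ proves \eqref{eq:dist}. If $\alpha(x)=0$, letting $\beta\to0$ gives $\dist(x,D)=0$, and the minimum is attained at $x$ itself.
\end{proof}

\begin{remark}
In \cite[Section~3]{DGPSS}, $X$ is reflexive, and $\ops$ is a $\sigma$-compact, locally compact Hausdorff space on which each map $L\mapsto Lx$ is continuous. Let $(\ops_m)$ be an exhaustion by compact sets; these are norm bounded by the uniform boundedness principle. Theorems~\ref{thm:reflexive} and~\ref{thm:bidual} then give the biduality and the distance formula in that setting.
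\end{remark}

\section{Application to the Bourgain--Brezis--Mironescu space}\label{sec:BBM}
Take $Y=L^1(\Omega)$, and let $X$ be $L^1(\Omega)$ modulo constants. Thus $X^\ast$ consists of the bounded functions of mean zero. Following \cite{DGPSS}, let $\ops$ consist of the operators
\[
L_\fff f=\frac1\eee\sum_{Q\in\fff}(f-f_Q)\chi_Q,
\]
where $\fff$ is admissible and $\eee$ is its scale. Then $[f]_\eee$ is the supremum of $\|L_\fff f\|_{L^1}$ over the families of scale $\eee$, so $E=\bbb$. The family $\{\Omega\}$ shows that $\|f\|_X\leq\|f\|_\bbb$. We set $\bbb_\ast=E_\ast$.

Since $\int(L_\fff f)h\,dx=\int f\,L_\fff h\,dx$ for $h\in L^\infty$, the set $\aaa$ consists of the functions $L_\fff h$ with $\|h\|_{L^\infty}\leq1$. Using $\{\Omega\}$ again, we see that $X^\ast\subset\bbb_\ast$ and
\begin{equation}\label{eq:bounded}
\|h-h_\Omega\|_{\bbb_\ast}\leq\|h\|_{L^\infty},\qquad h\in L^\infty(\Omega).
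\end{equation}

The next lemma takes the place of reflexivity. Calder\'on--Zygmund decompositions are a classical source of atoms \cite{CW}, and the sorting of dyadic cubes by size appears in the estimates for $\bbb$ in \cite{BBM,JY}. Here one decomposition is enough, without iteration, because \eqref{eq:bounded} already disposes of the good part.

\begin{lemma}\label{lem:small}
For every measurable set $S\subset\Omega$,
\[
\big\|\chi_S-|S|\big\|_{\bbb_\ast}\leq(2^d+3)\,|S|^{1/(d+1)}.
\]
\end{lemma}
\begin{proof}
We may assume that $0<|S|<1$, so that $t=|S|^{1/(d+1)}$ satisfies $|S|<t<1$. Consider the maximal dyadic cubes $Q\subset\Omega$ with $|S\cap Q|>t|Q|$. They are disjoint, and they cover almost all of $S$ by the Lebesgue density theorem. Their total measure is at most $|S|/t=t^d$, so each has side at most $t$. None of them is $\Omega$, and comparison with the parent cube gives $|S\cap Q|\leq2^dt|Q|$. Hence
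\[
h=\sum_Q\frac{|S\cap Q|}{|Q|}\chi_Q
\]
satisfies $0\leq h\leq2^dt$ and $h_\Omega=|S|$.

For dyadic $\eee\leq t$, let $N_\eee$ be the number of these cubes with side $\eee$. Since $\eee^{1-d}$ is an integer, they can be divided into at most $N_\eee\eee^{d-1}+1$ admissible families. List the families from all scales as $\fff_j$, with scales $\eee_j$. Summing over dyadic $\eee$,
\[
\sum_j\eee_j\leq\sum_{\eee\leq t}(N_\eee\eee^d+\eee)\leq t^d+2t\leq3t.
\]
Almost everywhere we have
\[
\chi_S-|S|=(h-h_\Omega)+\sum_j\eee_jL_{\fff_j}\chi_S.
\]
The partial sums of the series are bounded by $1$, so by dominated convergence this is also an identity between functionals on $\bbb$. As $L_{\fff_j}\chi_S\in\aaa$, it follows from \eqref{eq:bounded} that the norm in $\bbb_\ast$ is at most $2^dt+3t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Bpredual}]
Given $\Lambda\in(\bbb_\ast)^\ast$, put $\nu(S)=\Lambda(\chi_S-|S|)$. This set function is finitely additive, and $\nu(S)\to0$ as $|S|\to0$ by Lemma~\ref{lem:small}. It is therefore countably additive and absolutely continuous. Let $f\in L^1(\Omega)$ be its Radon--Nikodym density. Then
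\[
\Lambda(h-h_\Omega)=\int_\Omega fh\,dx
\]
for simple functions $h$, and by \eqref{eq:bounded} for all $h\in L^\infty$. The elements of $\aaa$ are bounded and have mean zero, so $\Lambda(a)=\int_\Omega fa\,dx$ for $a\in\aaa$. Lemma~\ref{lem:test} now shows that $(\bbb_\ast)^\ast=\bbb$ isometrically.

An atom $g$ associated with a family $\fff$ of scale $\eee$ equals $L_\fff(\eee g)$, and so belongs to $\aaa$. Conversely, every element of $\aaa$ is twice an atom. The description of $\bbb_\ast$, the pairing, and the two norm bounds thus follow from the definition of $E_\ast$.
\end{proof}

It remains to verify (AP). As in \cite[Lemma~7]{DGPSS}, we contract the domain and average over translations.

\begin{lemma}\label{lem:ap}
Property {\rm(AP)} holds for $\bbb$ with $D=\UC$.
\end{lemma}
\begin{proof}
For $f\in L^1(\Omega)$ and $0<r<1$, let
\[
f_r(x)=r^{d-1}\int_\Omega f(rx+(1-r)y)\,dy,\qquad x\in\Omega.
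\]
The integral is the mean of $f$ over the cube $rx+(1-r)\Omega\subset\Omega$, so $f_r$ is uniformly continuous. We have $\|f_r\|_{L^1}\leq r^{-1}\|f\|_{L^1}$, and $f_r\to f$ uniformly as $r\to1$ if $f$ is uniformly continuous. By density, $f_r\to f$ in $L^1$ for every $f\in L^1$.

For fixed $y\in\Omega$, the map $Tx=rx+(1-r)y$ takes admissible families of scale $\eee$ to admissible families of scale $r\eee$, because $\eee^{1-d}\leq(r\eee)^{1-d}$. The mean oscillation of $f\circ T$ on $Q$ equals that of $f$ on $TQ$. Hence $r^{d-1}[f\circ T]_\eee\leq[f]_{r\eee}$. Averaging over $y$ gives $[f_r]_\eee\leq[f]_{r\eee}$, and so $\|f_r\|_\bbb\leq\|f\|_\bbb$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Bbidual}]
Let $\ops_m$ consist of the operators $L_\fff$ of scale at least $1/m$. These have norm at most $2m$ from $X$ to $Y$. With this choice $\alpha(f)=\varlimsup_{\eee\to0}[f]_\eee$ and $E_0=\bbb_0$. By \eqref{eq:bounded}, Theorem~\ref{thm:Bpredual}, and Lemma~\ref{lem:ap}, we may apply Theorem~\ref{thm:bidual} with $D=\UC$.
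\end{proof}

\end{document}
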